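\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\set}[1]{\mathcal{#1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathbf{D}}
\renewcommand{\d}{\mathbf{d}}
\newcommand{\Rw}[1]{R_{\textnormal{worst}}^{\textnormal{#1}}}
\newcommand{\Ra}[1]{R_{\textnormal{avg}}^{\textnormal{#1}}}
\allowdisplaybreaks

\begin{document}
\title{Tight Converses for Coded Caching with Local Caching, Encoding, or Decoding}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Beyond uncoded placement, the rate-memory tradeoff of coded caching is in general known only up to a constant factor. We show that, with $K$ receivers and sufficiently many files $N$, the Maddah-Ali--Niesen tradeoff is optimal among linear and nonlinear schemes as soon as one of the three components of a scheme is local. It is exactly optimal in the worst case for $N\ge K$ if files are cached separately, and for $N\ge K(K+1)/2$ if the transmitted message depends only on the demanded files. With arbitrary caching and encoding functions, it is optimal for fixed $K$ and $N\to\infty$ if each receiver reads $o(\log N)$ packets of its cache. In all three cases the average rate has the same limit. The tradeoff for schemes with no local component remains open.
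\end{abstract}

\section{Introduction}

In the coded caching problem of Maddah-Ali and Niesen \cite{MN}, a transmitter holds $N$ files and serves $K$ receivers over a shared noiseless link. Each receiver stores the equivalent of $M$ files before the demands are known. The scheme of \cite{MN}, which we call the MN scheme, achieves the rate $(K-t)/(t+1)$ when $t=KM/N$ is an integer. Coded cache contents improve on it when the library is small \cite{MN,CFL,TC,GV}. The basic open question is whether any scheme improves on it when the library is large.

Converses for unrestricted schemes have reduced the multiplicative gap from $12$ \cite{MN} to $4.7$ \cite{WLG} and $4$ \cite{GR}. Wang, Saeedi Bidokhti, and Wigger \cite{WSW}, whose paper is our starting point, obtained $2.315$ in the worst case and $2.507$ on average. Yu, Maddah-Ali, and Avestimehr \cite{YMA2} obtained $2.00884$ in both scenarios. They also proved that, for large $N$, the MN scheme is optimal for $t\le1$ and on roughly the upper half of the memory range, which settles $K\le5$. For general $K$ and $M$, the exact tradeoff is known under uncoded placement \cite{WTP,YMA1}. Those proofs classify the library bits by the set of receivers storing them. They therefore do not cover even the caching of parity symbols of individual files, as used in \cite{WU}. A converse for another class of placements, confined to $t\le 1$, was recently given in \cite{Tun}.

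In this paper we close the gap over the whole memory range, for any $K$ and a large enough library, under \emph{any one} of the following conditions.
\begin{enumerate}
\item The caches consist of arbitrary functions of individual files.
\item The transmitted message is an arbitrary function of the demanded files.
\item Each receiver decodes from the transmitted message and $o(\log N)$ packets of its cache.
\end{enumerate}
In each case the other two components of the scheme are unrestricted, and no linearity is assumed. In particular, the last two cases allow arbitrary coding across the entire library in the caches. The first two results are exact for finite $N$ and the third is asymptotic in $N$. We do not determine the tradeoff when all three conditions fail.

The proofs rest on one entropy inequality, Lemma~\ref{lem:slide}, in which the receivers move through a list of files in staggered order. It is a variant of the argument behind \cite[Theorem~4]{YMA2}, which leads to the same straight lines on the upper half of the memory range. Our first result should be viewed as a consequence of that method that seems to have gone unrecorded. For the second result we treat the undemanded files as noise in the caches, and we average over files as in \cite{WSW} and over receivers as in \cite{YMA2}. The third result needs a different idea. We show that a scheme with local decoders can be converted, at almost no cost, into one that caches its files separately, where each new file consists of many independent copies of the old library. The conversion uses random sampling in the manner of Katz and Trevisan \cite{KT}, the pinning argument of \cite{Mon,RT}, and Ahlswede's covering by permutations \cite{Ahl}.

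\section{Detailed Problem Setup}

Write $[n]:=\{1,\dots,n\}$. The library $W=(W_1,\dots,W_N)$ consists of independent files, each uniform on $\{0,1\}^F$. Let $M\in[0,N]$ and $\mu:=M/N$. Receiver $k\in[K]$ stores $V_k=g_k(W)$, which takes at most $2^{MF}$ values. For a demand vector $\d\in[N]^K$, the transmitter sends $X_\d=f_\d(W)$, taking values in a finite set $\set X_\d$. Receiver $k$ knows $\d$ and must recover $W_{d_k}$ from $(X_\d,V_k)$ without error. Put
\[
R_\d:=\tfrac1F\log_2|\set X_\d| .
\]
The \emph{worst-case rate} of a scheme is $\max_\d R_\d$. Its \emph{average rate} is $\E[R_\D]$, where $\D$ is uniform on $[N]^K$. We denote the number of distinct entries of $\d$ by $\kappa(\d)$.

\begin{definition}\label{def:classes}
A scheme has
\begin{itemize}
\item \emph{separate caching} if $V_k=(g_{k,1}(W_1),\dots,g_{k,N}(W_N))$ for every $k$;
\item \emph{demand-only encoding} if $X_\d$ is a function of $(W_{d_1},\dots,W_{d_K})$ for every $\d$;
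\item \emph{$a$-local decoding}, for an integer $a\ge1$, if every $V_k$ is a string of at most $MF$ bits divided into packets of at most $F$ bits, and Receiver $k$ decodes from $X_\d$ and at most $a$ of these packets. The packets are arbitrary functions of $W$, and the positions read are determined by $k$ and $\d$.
\end{itemize}
For these three classes, $\Rw{sep}(M)$, $\Rw{dem}(M)$, and $\Rw{loc}(M,a)$ denote the infimum of the worst-case rate over all $F$ and all schemes in the class. The average-case tradeoffs $\Ra{sep}(M)$, $\Ra{dem}(M)$, and $\Ra{loc}(M,a)$ are defined likewise.
\end{definition}

\section{Main Results}

For an integer $J\ge1$, let $\rho_J(\mu)$ be the piecewise-linear function through the points $\big(\frac tJ,\frac{J-t}{t+1}\big)$, $t=0,\dots,J$. It is convex, so it is the maximum of the lines containing its segments:
\begin{equation}\label{eq:rho}
\rho_J(\mu)=\max_{\ell\in[J]}\left[\frac{2J+1-\ell}{\ell+1}-\frac{J(J+1)}{\ell(\ell+1)}\,\mu\right].
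\end{equation}
We use two known achievability results. The MN scheme with memory sharing achieves $\rho_K(\mu)$ for every demand vector \cite{MN}. It has separate caching and demand-only encoding. It also has $K2^K$-local decoding, since a receiver reads only subfiles of demanded files. The scheme of \cite{YMA1} has separate caching and demand-only encoding, and its rate for $\d$ is at most $\sigma_{\kappa(\d)}(\mu)$, where
\[
\sigma_J(\mu):=\sum_{s=1}^J(1-\mu)^s .
\]

\subsection{Worst-Case Scenario}

The first result says that coding within files brings no gain when there are at least as many files as receivers.

\begin{theorem}\label{thm:sep}
If $N\ge K$, then $\Rw{sep}(M)=\rho_K(M/N)$ for all $M\in[0,N]$.
\end{theorem}

The second result places no restriction on the caches.

\begin{theorem}\label{thm:dem}
If $N\ge K(K+1)/2$, then $\Rw{dem}(M)=\rho_K(M/N)$ for all $M\in[0,N]$.
\end{theorem}

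Both theorems are proved in Section~\ref{sec:exact}.

\begin{remark}
For $K=2$ the threshold in Theorem~\ref{thm:dem} is sharp. With $N=2$ and $M=1/2$, the coded placement in \cite{MN} achieves rate $1<\rho_2(1/4)=5/4$. Its encoding is demand-only if a file demanded by both receivers is sent uncoded.
\end{remark}

The third result restricts neither the caching functions nor the encoding functions.

\begin{theorem}\label{thm:loc}
For all $K$, $N$, $a$, and $M\in[0,N]$,
\begin{equation}\label{eq:loc}
\Rw{loc}(M,a)\ \ge\ \Ra{loc}(M,a)\ \ge\ \rho_K(M/N)-9K^2N^{-1/(3Ka+6)} .
\end{equation}
Hence, if $K$ and $\mu$ are fixed and $K2^K\le a=o(\log N)$, both tradeoffs tend to $\rho_K(\mu)$ as $N\to\infty$.
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec:loc}.
\end{IEEEproof}

The bound \eqref{eq:loc} does not depend on $F$, so the packets may be arbitrarily long. When the library is too small for Theorems~\ref{thm:sep} and~\ref{thm:dem}, the gap still tends to one as $M$ grows, uniformly in $K$ and $N$.

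\begin{theorem}\label{thm:gap}
Let $0<M<N$. If $N<K$, then
\begin{equation}\label{eq:gapsep}
\rho_N(\mu)\le\Rw{sep}(M)\le\min\Big\{\frac32,\,1+\frac1M\Big\}\,\rho_N(\mu).
\end{equation}
For all $K$ and $N$,
\begin{equation}\label{eq:gapdem}
\Big(1-\frac3{\sqrt M}\Big)\rho_K(\mu)\le\Rw{dem}(M)\le\rho_K(\mu).
\end{equation}
\end{theorem}
\begin{IEEEproof}
See Section~\ref{sec:gap}.
\end{IEEEproof}

\subsection{Average-Case Scenario}

Local decoding is covered by Theorem~\ref{thm:loc}. For the other two classes, define $\bar\rho:=\E[\rho_{\kappa(\D)}(\mu)]$.

\begin{theorem}\label{thm:avg}
For all $K$, $N$, and $0<M<N$,
\begin{equation}\label{eq:avg}
\bar\rho\le\Ra{sep}(M)\le\min\Big\{\frac32,\,1+\frac1M+\frac N{KM}\Big\}\,\bar\rho .
\end{equation}
The same holds for $\Ra{dem}(M)$ if $N\ge K(K+1)/2$. For fixed $K$ and $\mu$, both tradeoffs tend to $\rho_K(\mu)$ as $N\to\infty$.
\end{theorem}
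\begin{IEEEproof}
See Section~\ref{sec:gap}.
\end{IEEEproof}

\section{Proof of Theorems~\ref{thm:sep} and~\ref{thm:dem}}\label{sec:exact}

\subsection{Auxiliary Lemmas}

All random variables are finite-valued. We write $S^j:=(S_1,\dots,S_j)$ and $X^i:=(X_1,\dots,X_i)$. In the first lemma, the variables $V_k$ need not be functions of $S$.

\begin{lemma}\label{lem:slide}
Let $S=(S_1,\dots,S_J)$ have independent components, each of entropy $h$, and let $\ell\in[J]$. Let $X_1,\dots,X_\ell$ be functions of $S$, and let $V_1,\dots,V_J$ satisfy
\begin{equation}\label{eq:dec}
H(S_{k+i-1}\,|\,X_i,V_k)=0\qquad\text{whenever } k+i-1\le J .
\end{equation}
Then
\begin{equation}\label{eq:slide}
\sum_{i=1}^\ell(\ell+1-i)H(X_i)+\sum_{k=1}^JI(V_k;S\,|\,S^{k-1})\ \ge\ \frac{\ell(2J+1-\ell)}2\,h .
\end{equation}
\end{lemma}
\begin{IEEEproof}
Let $P_k(i):=I(V_k;S\,|\,X^i,S^{k+i-1})$. For $i\in[\ell]$ and $j:=k+i-1\le J$,
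\begin{align*}
P_k(i-1)&\overset{(a)}{=}I(V_k;S,X_i\,|\,X^{i-1},S^{j-1})\\
&\ge I(V_k;S\,|\,X^i,S^{j-1})\\
&=I(V_k;S_j\,|\,X^i,S^{j-1})+P_k(i)\\
&\overset{(b)}{=}H(S_j\,|\,X^i,S^{j-1})+P_k(i),
\end{align*}
where $(a)$ holds because $X_i$ is a function of $S$, and $(b)$ holds by \eqref{eq:dec}. Sum over all such pairs $(k,i)$. For each $k$ the terms $P_k(i)$ telescope, and the last one is nonnegative. Thus
\begin{align*}
\sum_{k=1}^JP_k(0)&\ge\sum_{i=1}^\ell\sum_{j=i}^JH(S_j\,|\,X^i,S^{j-1})
=\sum_{i=1}^\ell H(S_i,\dots,S_J\,|\,X^i,S^{i-1})\\
&\ge\sum_{i=1}^\ell\Big[(J+1-i)h-\sum_{i'=1}^iH(X_{i'})\Big].
\end{align*}
Rearranging gives \eqref{eq:slide}.
\end{IEEEproof}

Let $\bar R_\d$ be the average of $R_{(\pi(d_1),\dots,\pi(d_K))}$ over all permutations $\pi$ of $[N]$.

\begin{lemma}\label{lem:orbit}
Fix $\d$ and let $J=\kappa(\d)$.
\begin{enumerate}
\item[(i)] With separate caching, $\bar R_\d\ge\rho_J(\mu)$.
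\item[(ii)] With demand-only encoding and $J(J+1)\le2N$, $\bar R_\d\ge\rho_J(\mu)$.
\item[(iii)] With demand-only encoding, for every $\ell\in[J]$,
\[
\bar R_\d\ge\frac{2J+1-\ell}{\ell+1}-\frac{J(J+1)}{\ell(\ell+1)}\Big(1+\frac{J^2}{N^2}\Big)\mu .
\]
\end{enumerate}
\end{lemma}
\begin{IEEEproof}
Group the receivers by their demands in $\d$, and fix one leader in each group. Number the $J$ groups uniformly at random. In this proof, $V_k$ denotes the cache of the leader of group $k$. Independently, let $(n_1,\dots,n_N)$ be a uniformly random ordering of $[N]$, and put $S_j:=W_{n_j}$ and $S:=S^J$. Information quantities are computed for fixed orderings, and $\E$ averages over the orderings.

Fix $\ell\in[J]$. For $i\in[\ell]$, let $X_i$ be the message sent when each group $k$ demands file $n_{k+i-1}$, with the subscript reduced modulo $J$ into $[J]$. This demand vector is a uniformly random relabeling of $\d$. If $X_1,\dots,X_\ell$ are functions of $S$, then averaging \eqref{eq:slide} gives
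\begin{equation}\label{eq:master}
\frac{\ell(\ell+1)}2\bar R_\d+C\ge\frac{\ell(2J+1-\ell)}2,
\qquad C:=\frac1F\sum_{k=1}^J\E\,I(V_k;S\,|\,S^{k-1}).
\end{equation}
By \eqref{eq:rho}, it remains to bound $C$.

For (i), set the files outside $S$ to zero. Decoding remains correct because the scheme makes no errors, and every $X_i$ becomes a function of $S$. For each receiver $r$, independence of the files in the original library gives $\sum_nH(g_{r,n}(W_n))\le MF$. A uniformly chosen file therefore contributes at most $\mu F$ on average. Given $S^{k-1}$, only $J+1-k$ files are still random, so
\[
C\le\sum_{k=1}^J(J+1-k)\mu=\frac{J(J+1)}2\,\mu .
\]

For (ii) and (iii), keep all files random. Each $X_i$ is a function of $S$ by assumption. For $j\in[N]$ define
\[
\alpha_j:=\frac1F\,\E\,I(V_k;S_j\,|\,S^{j-1})=\frac1F\,\E\,I(V_k,S^{j-1};S_j).
\]
These numbers do not depend on $k$, because the groups are numbered at random. The second expression and the symmetry of the file ordering show that $\alpha_j$ is nondecreasing in $j$. The chain rule gives $\sum_{j=1}^N\alpha_j\le M$ and $C=\sum_{j=1}^Jj\alpha_j$. Write $\alpha_j=\delta_0+\dots+\delta_{j-1}$ with $\delta_r\ge0$. Then
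\begin{equation}\label{eq:delta}
\sum_{r=0}^{N-1}\Big(1-\frac rN\Big)\delta_r\le\mu,
\qquad
C=\frac{J(J+1)}2\sum_{r=0}^{J-1}\Big(1-\frac{r(r+1)}{J(J+1)}\Big)\delta_r .
\end{equation}
If $J(J+1)\le2N$, then $\frac{r(r+1)}{J(J+1)}\ge\frac rN$ for every integer $r\ge0$. Hence $C\le\frac{J(J+1)}2\mu$, which proves (ii). In general, for $0\le r\le J\le N$,
\[
1-\frac{r(r+1)}{J(J+1)}\le1-\frac{r^2}{J^2}\le1+\frac{J^2}{N^2}-\frac{2r}N\le\Big(1+\frac{J^2}{N^2}\Big)\Big(1-\frac rN\Big).
\]
Inserting this into \eqref{eq:delta} proves (iii).
\end{IEEEproof}

\subsection{Proof of the Theorems}

In both theorems $N\ge K$, so there is a demand vector $\d$ with $\kappa(\d)=K$. The worst-case rate is at least $\bar R_\d$, which is at least $\rho_K(\mu)$ by Lemma~\ref{lem:orbit}(i) or (ii). The MN scheme attains this rate. \hfill\IEEEQED

\section{Proof of Theorem~\ref{thm:loc}}\label{sec:loc}

We will let the $K$ receivers demand files from $K$ \emph{independent} libraries and still serve them with the messages of the given scheme. To this end, the packets needed for a demand vector are divided into $K$ nearly independent bundles, one for each demanded file, and each bundle is taken from a different library. The following lemma removes the remaining dependence at a cost equal to the total correlation of the bundles.

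\begin{lemma}\label{lem:align}
Let $(T_1,\dots,T_K)$ have support $\set T$, and let $\theta:=\sum_kH(T_k)-H(T_1,\dots,T_K)$. Consider a $K\times m$ array with independent entries, those in row $k$ being distributed as $T_k$. As $m\to\infty$, there is a deterministic list of at most $2^{m\theta+o(m)}$ $K$-tuples of permutations of $[m]$ with the following property. When the entries within the rows are permuted by the best tuple in the list, the expected number of columns outside $\set T$ is $o(m)$.
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:align}.
\end{IEEEproof}

Fix a scheme with $a$-local decoding and average rate $R$. Let $\set P$ be the set of packet positions in all $K$ caches. For $\set Q\subseteq\set P$, let $V_{\set Q}$ be the contents of the packets in $\set Q$. Let $\set A(\d)\subseteq\set P$ be the positions read by the receivers under $\d$, so that $|\set A(\d)|\le b:=Ka$. Set
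\[
\epsilon:=\Big(\frac{b^4}N\Big)^{1/(3b+6)},\qquad \eta:=\frac{\epsilon^{b+2}}b,\qquad\gamma:=\frac b\eta=b^2\epsilon^{-b-2}.
\]
We will prove that
\begin{equation}\label{eq:goal}
R\ge\rho_K(\mu)-6K^2\epsilon .
\end{equation}
This implies \eqref{eq:loc}, because $b^4\le(3/2)^{3b+6}$ for all $b\ge1$. Since $\rho_K(\mu)\le K$, we may assume $\epsilon<1$.

\subsection{Attaching Packets to Files}

For $k\in[K]$ and $n\in[N]$, define
\[
\Gamma_k(n):=\big\{p\in\set P:\ \Pr[p\in\set A(\D)\,|\,D_k=n]\ge\eta\big\}.
\]
These conditional probabilities sum to at most $b$ over $p$, so $|\Gamma_k(n)|\le\gamma$. The \emph{bundle}
\[
T_k(n):=\big(W_n,V_{\Gamma_k(n)}\big)
\]
is a function of $W$ with at most $2\gamma F$ bits. It may contain packets of all $K$ caches. The positions that are read under $\d$ but lie in none of its bundles form the set
\[
\set B(\d):=\set A(\d)\setminus\bigcup_{k=1}^K\Gamma_k(d_k).
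\]

\subsection{Selecting the Demand Vectors}

Let $\set H$ contain each element of $\set P$ independently with probability $\epsilon$. We will fix the contents of these packets and use only demand vectors with $\set B(\d)\subseteq\set H$. Define
\[
\omega(\d):=\epsilon^{-|\set B(\d)|}\,\mathbf 1\{\set B(\d)\subseteq\set H\},
\qquad
\omega_k(n):=\frac1{N^{K-1}}\sum_{\d:\,d_k=n}\omega(\d).
\]
Then $\omega(\d)\le\epsilon^{-b}$, $\E_{\set H}[\omega(\d)]=1$, and $\E_{\set H}[\omega(\d)\omega(\d')]=\epsilon^{-|\set B(\d)\cap\set B(\d')|}$.

Let $\D$ and $\D'$ be independent and uniform subject to $D_k=D_k'=n$. Each element of $\set B(\D)$ lies outside $\Gamma_k(n)$, so it belongs to $\set B(\D')$ with probability less than $\eta$. Therefore
\begin{equation}\label{eq:var}
\operatorname{Var}_{\set H}\big(\omega_k(n)\big)\le\epsilon^{-b}\Pr[\set B(\D)\cap\set B(\D')\ne\emptyset]\le\epsilon^{-b}b\eta=\epsilon^2 .
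\end{equation}
Now define the weights
\[
\lambda(\d):=\frac{\omega(\d)}{N^{K-1}\max\{1,\omega_1(d_1),\dots,\omega_K(d_K)\}} .
\]
They satisfy
\begin{equation}\label{eq:packing}
\sum_{\d:\,d_k=n}\lambda(\d)\le1\qquad\text{for all $k$ and $n$}.
\end{equation}
Put $\zeta:=1-\frac1N\sum_\d\lambda(\d)\ge0$. For positive numbers $x_k$ we have $1/\max\{1,x_1,\dots,x_K\}\ge1-\sum_k(1-1/x_k)^+$. Applying this to every $\d$ with $\omega(\d)>0$ gives
\[
\zeta\le1-\frac1{N^K}\sum_\d\omega(\d)+\sum_{k=1}^K\frac1N\sum_{n=1}^N\big(\omega_k(n)-1\big)^+ .
\]
Taking expectations and using \eqref{eq:var},
\begin{equation}\label{eq:zeta}
\E[\zeta]\le K\epsilon .
\end{equation}

\subsection{Making the Bundles Nearly Independent}

Let $s_0:=\lceil\gamma\epsilon^{-b-1}\rceil$. Draw uniform demand vectors $\D^{(1)},\dots,\D^{(s_0)}$, independently of each other and of $\set H$. For fixed values of these vectors and of $\set H$, define the following functions of $W$:
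\[
U_s:=\Big(V_{\set H},\ \big(T_k(D^{(r)}_k)\big)_{k\in[K],\,r\le s}\Big),\qquad s=0,\dots,s_0 .
\]
Let $\D$ be a further independent uniform demand vector, and put $e_k(s):=\E\,H(T_k(D_k)\,|\,U_s)$. Here the entropy is over $W$, and $\E$ averages over $\set H$ and the demand vectors. The tuple $(D_1,\dots,D_{k-1})$ is independent of $D_k$ and is distributed like the first $k-1$ entries of $\D^{(s+1)}$. Hence
\[
\E\,I\big(T_k(D_k);T_1(D_1),\dots,T_{k-1}(D_{k-1})\,\big|\,U_s\big)\le e_k(s)-e_k(s+1).
\]
The sum of the right-hand sides over $k\in[K]$ and $0\le s<s_0$ is at most $2K\gamma F$.

Draw $s$ uniformly from $\{0,\dots,s_0-1\}$, put $U:=U_s$, and draw a value $u$ from the law of $U$. Define the nonnegative quantities
\begin{align*}
\tau(\d)&:=\frac1F\Big[\sum_{k=1}^KH\big(T_k(d_k)\,|\,U=u\big)-H\big(T_1(d_1),\dots,T_K(d_K)\,|\,U=u\big)\Big],\\
\Delta&:=1-\frac{H(W\,|\,U=u)}{NF}.
\end{align*}
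By the chain rule and the preceding bound,
\begin{equation}\label{eq:tau}
\E[\tau(\D)]\le\frac{2K\gamma}{s_0}\le2K\epsilon^{b+1}.
\end{equation}
Since $U$ is a function of $W$, we have $\E[\Delta]=\E[H(U)]/(NF)$. The packets in $\set H$ have expected total length at most $\epsilon KNF$, and $s\le\gamma\epsilon^{-b-1}$. Therefore
\begin{equation}\label{eq:Delta}
\E[\Delta]\le K\epsilon+\frac{2K\gamma^2\epsilon^{-b-1}}N=K\epsilon+\frac{2Kb^4\epsilon^{-3b-5}}N=3K\epsilon .
\end{equation}

\subsection{A Scheme with Separate Caching}

Fix $\set H$, the function $U$, and the value $u$. Let $m\to\infty$ with everything else fixed. Draw $Km$ independent libraries, each distributed as $W$ given $U=u$, and divide them into $K$ \emph{superfiles} $S_1,\dots,S_K$ of $m$ libraries each. The superfiles are independent, and each has entropy
\begin{equation}\label{eq:h}
h=(1-\Delta)mNF .
\end{equation}
The new cache $V_k'$ of Receiver $k$ consists of the value of $g_k$ on each of the $Km$ libraries. Thus
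\begin{equation}\label{eq:newcache}
I(V_k';S\,|\,S^{k-1})\le(K+1-k)\,mMF .
\end{equation}
We claim that, if the receivers demand distinct superfiles, they can all be served by a function $X'$ of $S$ with
\begin{equation}\label{eq:newrate}
H(X')\le mNF\,R'+o(m),\qquad R':=\frac1N\sum_\d\lambda(\d)\big(R_\d+\tau(\d)\big)+K\zeta .
\end{equation}

By symmetry, assume that Receiver $k$ demands $S_k$. For each $\d$ and $k$, assign to $(\d,k)$ a set of $m_\d:=\lfloor m\lambda(\d)\rfloor$ libraries of $S_k$. By \eqref{eq:packing}, we can do this so that, for each $k$ and $n$, the sets assigned to the vectors $\d$ with $d_k=n$ are disjoint. The vector $\d$ will deliver file $d_k$ of each of these libraries to Receiver $k$.

Fix $\d$ with $\lambda(\d)>0$. Form a $K\times m_\d$ array whose $k$th row lists the values of $T_k(d_k)$ on the libraries assigned to $(\d,k)$. Its entries are independent. Apply Lemma~\ref{lem:align} to the law of $(T_1(d_1),\dots,T_K(d_K))$ given $U=u$. The transmitter announces the best tuple of permutations, using $m_\d F\tau(\d)+o(m)$ bits. Every receiver then knows which $K$ libraries make up each column.

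Suppose that a column $(t_1,\dots,t_K)$ lies in the support of this law. Then there is a single library realization $w^*$ on which $U=u$ and $T_j(d_j)=t_j$ for all $j\in[K]$. The transmitter takes the first such $w^*$ and sends $f_\d(w^*)$. To run its original decoder, Receiver $k$ needs certain packets of $g_k(w^*)$. Since $\set B(\d)\subseteq\set H$, the position $p$ of each of them satisfies one of the following.
\begin{itemize}
\item $p\in\set H$. Its content is determined by $u$, which is a constant of the new scheme.
\item $p\in\Gamma_j(d_j)$ for some $j$. Its content is part of $t_j$, so it equals packet $p$ of the $j$th library of the column. Receiver $k$ has stored that packet, because $p$ is a position of its own cache.
\end{itemize}
Receiver $k$ therefore recovers $w^*_{d_k}$. This file is part of $t_k$, so it equals file $d_k$ of the $k$th library of the column, as required.

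For a column outside the support, the transmitter sends a fixed element of $\set X_\d$. It then identifies these columns and sends their $K$ demanded files uncoded. Their expected number is $o(m)$, so this adds $o(m)$ to the entropy. After all vectors $\d$ have been used, each receiver lacks $mN-\sum_\d m_\d=mN\zeta+O(1)$ files, which are also sent uncoded. Adding the contributions proves \eqref{eq:newrate}.

\subsection{Completing the Proof}

Apply Lemma~\ref{lem:slide} with $J=K$ to the new scheme, using the cyclic shifts of $(1,\dots,K)$ as demand vectors. Insert \eqref{eq:h}--\eqref{eq:newrate}, divide by $mNF\,\ell(\ell+1)/2$, and let $m\to\infty$. For every $\ell\in[K]$,
\[
R'\ge(1-\Delta)\frac{2K+1-\ell}{\ell+1}-\frac{K(K+1)}{\ell(\ell+1)}\,\mu .
\]
Since $\frac{2K+1-\ell}{\ell+1}\le K$, it follows from \eqref{eq:rho} that $R'\ge\rho_K(\mu)-K\Delta$.

This holds for every choice of $\set H$, $U$, and $u$, so we may average over them. We have $\lambda(\d)\le\omega(\d)/N^{K-1}$, $\E[\omega(\d)]=1$, and $\omega(\d)\le\epsilon^{-b}$. Together with \eqref{eq:zeta} and \eqref{eq:tau}, these give
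\[
\E[R']\le R+\epsilon^{-b}\,\E[\tau(\D)]+K\,\E[\zeta]\le R+2K\epsilon+K^2\epsilon .
\]
By \eqref{eq:Delta}, $R\ge\rho_K(\mu)-(4K^2+2K)\epsilon$, which implies \eqref{eq:goal}. The error term in \eqref{eq:loc} vanishes when $a=o(\log N)$, and the MN scheme gives the matching upper bound when $a\ge K2^K$. \hfill\IEEEQED

\section{Proof of the Gap-Results in Theorems~\ref{thm:gap} and~\ref{thm:avg}}\label{sec:gap}

We need some elementary estimates. The factor $3/2$ below also appears in the comparison of centralized and decentralized caching in \cite{YTC}.

\begin{lemma}\label{lem:elem}
For $J\ge1$ and $0<\mu<1$,
\[
\frac{1-\mu}{\mu+1/J}\le\rho_J(\mu)\le\frac{1-\mu}\mu,
\qquad
\sigma_J(\mu)\le\min\Big\{\frac{1-\mu}\mu,\ \frac32\,\rho_J(\mu)\Big\}.
\]
\end{lemma}
\begin{IEEEproof}
See Appendix~\ref{app:elem}.
\end{IEEEproof}

\subsection{Proof of Theorem~\ref{thm:gap}}

If $N<K$, Lemma~\ref{lem:orbit}(i) with $J=N$ and the scheme of \cite{YMA1} give $\rho_N(\mu)\le\Rw{sep}(M)\le\sigma_N(\mu)$. Lemma~\ref{lem:elem} then yields \eqref{eq:gapsep}.

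For \eqref{eq:gapdem}, only the lower bound needs proof, and we may assume $M>9$. For an integer $J_0\in[N]$, put $J:=\min\{K,J_0\}$. Then
\begin{equation}\label{eq:JK}
\rho_J(\mu)\ge\Big(1-\frac1{J_0\mu}\Big)\rho_K(\mu).
\end{equation}
This is trivial if $J=K$ and follows from Lemma~\ref{lem:elem} otherwise.

If $\mu>1/2$, take $J_0=\lfloor\sqrt N\rfloor\ge\frac34\sqrt N$. Then $J(J+1)\le2N$ and $J_0\mu\ge\frac34\sqrt{M\mu}\ge\frac12\sqrt M$. The claim follows from Lemma~\ref{lem:orbit}(ii) and \eqref{eq:JK}.

If $\mu\le1/2$, then $N/\sqrt M>6$. Take $J_0=\lfloor N/\sqrt M\rfloor$, so that $J_0\mu\ge\frac67\sqrt M$ and $J^2/N^2\le1/M$. The maximum in \eqref{eq:rho} is attained at $\ell=\lceil J\mu\rceil$. For this $\ell$,
\[
\frac{J(J+1)}{\ell(\ell+1)}\,\mu\le\frac{J+1}{\ell+1}\le\rho_J(\mu)+1\le3\rho_J(\mu),
\]
where the last step uses $\rho_J(\mu)\ge1-\mu\ge1/2$. Lemma~\ref{lem:orbit}(iii) and \eqref{eq:JK} now give
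\[
\Rw{dem}(M)\ge\Big(1-\frac3M\Big)\Big(1-\frac7{6\sqrt M}\Big)\rho_K(\mu)\ge\Big(1-\frac3{\sqrt M}\Big)\rho_K(\mu).
\]
\hfill\IEEEQED

\subsection{Proof of Theorem~\ref{thm:avg}}

The law of $\D$ is invariant under relabeling the files, so $\E[R_\D]=\E[\bar R_\D]$. The lower bounds thus follow from Lemma~\ref{lem:orbit}(i) and (ii). By \cite{YMA1} and Lemma~\ref{lem:elem}, both tradeoffs are at most $\min\{\frac32\bar\rho,\frac{1-\mu}\mu\}$.

Let $q_n$ be the fraction of receivers that demand file $n$. The Cauchy--Schwarz inequality gives $1/\kappa(\D)\le\sum_nq_n^2$, and the expectation of this sum is at most $1/K+1/N$. By Lemma~\ref{lem:elem} and Jensen's inequality,
\[
\bar\rho\ge\frac{1-\mu}{\mu+1/K+1/N},
\]
which completes the proof of \eqref{eq:avg}. Finally, $\Pr[\kappa(\D)<K]\le K^2/(2N)$, so $\bar\rho\ge\big(1-\frac{K^2}{2N}\big)\rho_K(\mu)$. The limit follows because the MN scheme achieves $\rho_K(\mu)$. \hfill\IEEEQED

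\section{Conclusion}

For large libraries, the MN tradeoff is optimal whenever the caching, the encoding, or the decoding is local in the sense of Definition~\ref{def:classes}. Fix $K$ and $\mu$, and suppose that a sequence of schemes beats the MN rate by a constant as $N\to\infty$. By Theorems~\ref{thm:sep}--\ref{thm:loc}, these schemes must code across files in the caches, send messages that depend on undemanded files, and have receivers that read $\Omega(\log N)$ packets to decode one file. Whether such schemes exist is not settled here.

\appendices

\section{Proof of Lemma~\ref{lem:align}}\label{app:align}

Choose joint types $Q_m$ with denominator $m$ that are supported on $\set T$ and converge to the law of $(T_1,\dots,T_K)$. Let $\Omega$ be the set of $K\times m$ arrays in which the type of row $k$ is the $k$th marginal of $Q_m$, for every $k$. Let $\set G\subseteq\Omega$ be the set of arrays whose columns have joint type $Q_m$. All columns of an array in $\set G$ lie in $\set T$. The usual estimates for the sizes of type classes give
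\[
q:=|\set G|/|\Omega|=2^{-m\theta+o(m)} .
\]
The $K$-tuples of permutations act transitively on $\Omega$, so a uniformly random tuple maps any given array of $\Omega$ into $\set G$ with probability $q$. Draw $r:=\lfloor q^{-1}\ln|\Omega|\rfloor+1$ independent tuples. The expected number of arrays that none of them maps into $\set G$ is at most $|\Omega|e^{-qr}<1$. Some list of $r$ tuples therefore serves all of $\Omega$. Since $\ln|\Omega|=O(m)$, we have $r\le2^{m\theta+o(m)}$.

By the law of large numbers, the random array of the lemma can be turned into an element of $\Omega$ by changing an expected number of $o(m)$ entries. Apply to the original array a tuple that serves the modified one. Only columns containing a changed entry can lie outside $\set T$.

\section{Proof of Lemma~\ref{lem:elem}}\label{app:elem}

Put $t=J\mu$. The function $(J-t)/(t+1)$ is convex, so its piecewise-linear interpolation lies above it. This is the lower bound on $\rho_J$. For the upper bound, let $\ell$ attain the maximum in \eqref{eq:rho}. Since $t(2\ell-t)\le\ell^2$,
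\[
t\big(\rho_J(\mu)+1\big)=\frac{(J+1)\,t(2\ell-t)}{\ell(\ell+1)}\le\frac{(J+1)\ell}{\ell+1}\le J .
\]

The bound $\sigma_J(\mu)\le(1-\mu)/\mu$ follows from the geometric series. As $\sigma_J$ is convex and $\rho_J$ is piecewise linear, it suffices to check $\sigma_J\le\frac32\rho_J$ at integer values of $t$. The two functions agree at $t=0$ and $t=J$. For $0<t<J$ their ratio is
\[
\Big(1+\frac1t\Big)\Big(1-\Big(1-\frac tJ\Big)^J\Big).
\]
This is at most $3/2$ for $t\ge2$. It is also at most $3/2$ for $t=1$, because $(1-1/J)^J\ge1/4$ when $J\ge2$.

\begin{thebibliography}{99}

\bibitem{MN} M.~A. Maddah-Ali and U.~Niesen, ``Fundamental limits of caching,'' \emph{IEEE Trans. Inf. Theory}, vol.~60, no.~5, 2014.

\bibitem{CFL} Z.~Chen, P.~Fan, and K.~B. Letaief, ``Fundamental limits of caching: Improved bounds for users with small buffers,'' \emph{IET Commun.}, vol.~10, no.~17, 2016.

\bibitem{TC} C.~Tian and J.~Chen, ``Caching and delivery via interference elimination,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~3, 2018.

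\bibitem{GV} J.~G\'omez-Vilardeb\'o, ``Fundamental limits of caching: Improved rate-memory tradeoff with coded prefetching,'' \emph{IEEE Trans. Commun.}, vol.~66, no.~10, 2018.

\bibitem{WLG} C.-Y. Wang, S.~H. Lim, and M.~Gastpar, ``A new converse bound for coded caching,'' arXiv:1601.05690, 2016.

\bibitem{GR} H.~Ghasemi and A.~Ramamoorthy, ``Improved lower bounds for coded caching,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~7, 2017.

\bibitem{WSW} C.-Y. Wang, S.~Saeedi Bidokhti, and M.~Wigger, ``Improved converses and gap results for coded caching,'' arXiv:1702.04834, 2017.

\bibitem{YMA2} Q.~Yu, M.~A. Maddah-Ali, and A.~S. Avestimehr, ``Characterizing the rate-memory tradeoff in cache networks within a factor of 2,'' \emph{IEEE Trans. Inf. Theory}, vol.~65, no.~1, 2019; arXiv:1702.04563.

\bibitem{WTP} K.~Wan, D.~Tuninetti, and P.~Piantanida, ``On the optimality of uncoded cache placement,'' arXiv:1511.02256, 2015.

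\bibitem{YMA1} Q.~Yu, M.~A. Maddah-Ali, and A.~S. Avestimehr, ``The exact rate-memory tradeoff for caching with uncoded prefetching,'' \emph{IEEE Trans. Inf. Theory}, vol.~64, no.~2, 2018.

\bibitem{WU} Y.-P. Wei and S.~Ulukus, ``Novel decentralized coded caching through coded prefetching,'' in \emph{Proc. IEEE Inf. Theory Workshop}, 2017.

\bibitem{Tun} D.~Tuninetti, ``Hotplug coded caching: Uncoded versus row-wise coded placements,'' arXiv:2611.03045, 2026.

\bibitem{KT} J.~Katz and L.~Trevisan, ``On the efficiency of local decoding procedures for error-correcting codes,'' in \emph{Proc. ACM Symp. Theory of Computing}, 2000.

\bibitem{Mon} A.~Montanari, ``Estimating random variables from random sparse observations,'' \emph{Eur. Trans. Telecommun.}, vol.~19, no.~4, 2008.

\bibitem{RT} P.~Raghavendra and N.~Tan, ``Approximating CSPs with global cardinality constraints using SDP hierarchies,'' in \emph{Proc. ACM--SIAM Symp. Discrete Algorithms}, 2012.

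\bibitem{Ahl} R.~Ahlswede, ``Coloring hypergraphs: A new approach to multi-user source coding, II,'' \emph{J. Combin. Inform. System Sci.}, vol.~5, no.~3, 1980.

\bibitem{YTC} Q.~Yan, X.~Tang, and Q.~Chen, ``On the gap between decentralized and centralized coded caching schemes,'' arXiv preprint, 2016.

\end{thebibliography}
\end{document}
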